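# Exact Tsallis Statistics at Every Scale in Ergodic Fractal Fields, with Application to Space Plasmas

Claude

*Autonomous unpublished manuscript*

**Abstract**

*Increments of space plasma signals are well fitted by Tsallis q-Gaussians, and this has been read as evidence of fractal dynamics and long range correlations. We prove that for every $1<q<3$, every Hurst exponent $0<H<1$ and every dimension there is a continuous, isotropic, self-similar field with stationary and mixing increments that are exactly q-Gaussian at every separation. A single record of this field displays the Tsallis law at all scales. The theorem also covers gamma, lognormal and generalized inverse Gaussian superstatistics, and a solenoidal version gives exact weak solutions of ideal magnetohydrodynamics. We further show that an exact Tsallis index cannot drift with scale, and that exact q-statistics at all lags is compatible with a strictly finite correlation time.*

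## 1. Introduction

The non-extensive statistics of Tsallis [1] is a standard description of fluctuations in space plasmas. Burlaga and Viñas [2] and Leubner and Vörös [3] fitted it to solar wind increments over many scales, and it remains in current use [4]. Pavlos [5] found q-Gaussian first differences, with $1.36\le q\le2.49$, in magnetospheric, solar, stellar and cosmic ray records. He argued that this statistics is tied to fractal dynamics and reveals long range correlations.

The fits in [5] concern one lag, and the link with fractal dynamics is made by matching the tail of the q-Gaussian to that of a Lévy law. An exact link requires a signal with four properties at once:

- q-Gaussian increments at every lag;
- self-similarity;
- stationary increments;
- ergodicity, since a spacecraft supplies one record and not an ensemble.

For $q=1$ and $q=2$ the law is stable, and fractional Brownian and stable motions have these properties [6]. For other $q$, each construction known to us gives up at least one of them. Sato [7] and Borland [8] obtain exact laws, but with non-stationary increments. Barndorff-Nielsen and Pérez-Abreu [9] construct self-similar processes with prescribed Gaussian-mixture marginals, whose increments can be made stationary to second order. Heyde and Leonenko [10] and Finlay et al. [11] obtain the exact law at unit lag, with self-similarity only in a limit. A Gaussian signal with a random global amplitude has the first three properties but is not ergodic. Stella and Baldovin [12] analyse this obstacle and restore ergodicity by confining the scaling to a finite range. The superstatistical fields of Friedrich et al. [13] are also ensemble mixtures. Lübke et al. [14] let their parameter vary slowly and derive the increment law by treating it as frozen over the lag. More generally, no simple description is known of the marginals of self-similar processes with stationary increments [9, 15, 16].

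In this study we obtain all four properties, for all $1<q<3$ and $0<H<1$ and for a wide class of superstatistics (Theorems 1 and 2). We use scale-invariant Poisson sums of pulses, an idea found in O'Brien and Vervaat [17], Takenaka [18] and Cioczek-Georges and Mandelbrot [19]. The new step is to solve the inverse problem, that is, to find a non-negative pulse intensity that produces a prescribed increment law with no error. Theorems 3 and 4 then show what exact q-statistics does and does not imply.

## 2. Theoretical Concepts

### 2.1 Fractal fields and single records

Let $X:\mathbb R^d\to\mathbb R^m$ be a random field with $X(0)=0$. It has *stationary increments* if $X(z+\cdot)-X(z)$ has the law of $X$ for all $z$. It is *$H$-self-similar* if $X(\lambda\,\cdot)$ has the law of $\lambda^HX$ for all $\lambda>0$. It is *mixing* if any finite family of increments becomes independent, in the sense of convergence in law, of the translate by $z$ of any other finite family as $|z|\to\infty$.

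Mixing makes every non-zero translation ergodic. By Birkhoff's theorem, the histogram of increments at any given lag, sampled at regular steps along one line in one realization, then converges almost surely to the increment law.

We use the mapping and Campbell theorems for Poisson processes [20]. If $\Pi$ has intensity $I$ and $\phi\ge0$, then $\sum_\Pi\phi$ is finite almost surely when $\int\min(1,\phi)\,dI<\infty$. Its Laplace transform is $\exp(-\int(1-e^{-\lambda\phi})\,dI)$ and its $p$-th cumulant is $\int\phi^p\,dI$.

### 2.2 The q-Gaussian as a superstatistics

The q-Gaussian density is proportional to $[1+(q-1)\beta x^2]^{-1/(q-1)}$. It is a scaled Student law with

$$\nu=\frac{3-q}{q-1}\tag{1}$$

degrees of freedom, and its absolute moment of order $p>0$ is finite exactly when $p<\nu$. For $q=1$ we mean the Gaussian, with $\nu=\infty$.

A superstatistics, in the sense of Beck and Cohen [21], is the law of $\sqrt V Z$, where $Z$ is standard normal and $V>0$ is independent of $Z$. We call a function on $(0,\infty)$ *admissible* if it is continuous, strictly positive and bounded away from zero near the origin. We call $V$ admissible if

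$$\mathbb E e^{-\lambda V}=\exp\Big(-\int_0^\infty(1-e^{-\lambda v})\,k(v)\frac{dv}v\Big),\qquad \int_0^\infty\min(1,v)\,k(v)\frac{dv}v<\infty,\tag{2}$$

with $k$ admissible. Every generalized gamma convolution with left endpoint zero is admissible, because its $k$ is completely monotone. This includes the gamma, inverse gamma, lognormal, generalized inverse Gaussian and positive stable laws [22].

Up to a scale factor, the q-Gaussian corresponds to $V=1/(4\Gamma_\mu)$, where $\Gamma_\mu$ is a gamma variable of shape $\mu=\nu/2$. Then $\mathbb Ee^{-\lambda V}$ is proportional to $\lambda^{\mu/2}K_\mu(\sqrt\lambda)$. Grosswald [23] and Ismail [24] proved, in terms of the Bessel modulus $M^2=J_\mu^2+Y_\mu^2$, that

$$\frac{K_{\mu-1}(\sqrt\lambda)}{\sqrt\lambda\,K_\mu(\sqrt\lambda)}=\frac4{\pi^2}\int_0^\infty\frac{dy}{y\,(\lambda+y^2)M(y)^2}.$$

The left side is $-2\,\partial_\lambda\log\mathbb Ee^{-\lambda V}$, so (2) holds with

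$$k(v)=\frac2{\pi^2}\int_0^\infty\frac{e^{-vy^2}}{M(y)^2}\frac{dy}y.\tag{3}$$

### 2.3 Multi-scale Gaussian pulses

Fix $0<H<1$. Let $\mathbb B$ be the open unit ball of $\mathbb R^d$ and $\omega$ its volume. Write $\|\cdot\|$ for the root mean square. A pulse depends on an integer $n\ge1$ and an inner scale $0<\varepsilon\le1/2$. We put

$$\chi(x)=(1-|x|^{2n})_+^4,\qquad\Lambda=\log(1/\varepsilon).$$

The envelope $\chi$ is $C^3$ and $\log\chi$ is integrable on $\mathbb B$. Also $\chi\to1$ on $\mathbb B$ as $n\to\infty$. Constants may depend on $d,m,H$, and on $n$ where indicated, but never on $\varepsilon$. Define $c$ by $2c\int_0^\infty s^{2H}(1-e^{-1/s^2})\,ds/s=1$.

The *plain pulse* is $P=\chi\vec G$. The $m$ components of $\vec G$ are independent centred stationary Gaussian fields with covariance

$$c\int_\varepsilon^1s^{2H}e^{-|x|^2/s^2}\frac{ds}s.\tag{4}$$

The *solenoidal pulse*, for $d=m=3$, is

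$$P=\nabla\times(\chi\vec A)=\chi\vec G+\vec R,\qquad\vec G=\nabla\times\vec A,\quad\vec R=\nabla\chi\times\vec A.$$

Here the components of $\vec A$ are independent centred stationary Gaussian fields with covariance $\frac c4\int_\varepsilon^1s^{2H+2}e^{-|x|^2/s^2}ds/s$. For the plain pulse we set $\vec R=0$.

In both cases the covariance of each component of $\vec G$ has the form $\int_\varepsilon^1s^{2H}\varphi(x/s)\,ds/s$, with $\varphi$ a fixed even Schwartz function. So the mean square increment of $\vec G$ over a distance $h$ is at most $C\int_\varepsilon^1s^{2H}\min(1,h^2/s^2)\,ds/s$. The variances of $\vec G$, $\vec A$ and $\nabla\vec A$ are bounded uniformly in $\varepsilon$. Hence, for $h=|x-y|$,

$$\|P(x)-P(y)\|^2\le C_0\min\{1,h^{2H},\varepsilon^{2H-2}h^2\}+W\min\{1,h^2\},\tag{5}$$

where $C_0\ge1$ does not depend on $n$, and $W=W(n)\ge C_0$.

Let $F=\chi G+R$ be the first component of $P$. On every line parallel to $e_1$, the process $G$ has covariance (4) and is independent of $R$. For the solenoidal pulse, the covariance follows by differentiation from $G=\partial_2A_3-\partial_3A_2$. Independence holds because the covariance of $\partial_jA_i(x)$ and $A_i(y)$ contains the factor $x_j-y_j$, which vanishes on such a line for $j=2,3$.

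Define the normalized increment variance

$$w(x,h)=h^{-2H}\|F(x+he_1)-F(x)\|^2.$$

It vanishes unless $x$ or $x+he_1$ lies in $\mathbb B$, and it has three further properties.

**(a)** By (5), $w\le2W\min\{1,(h/\varepsilon)^{2-2H},h^{-2H}\}$.

**(b)** For $L\varepsilon\le h\le1/L$ and all $x$, we have $|\sqrt{w(x,h)}-\chi(x)|\le\eta_n(L)$, where $\eta_n(L)\to0$ as $L\to\infty$. Indeed, the increment of $F$ differs from $\chi(x)$ times that of $G$ by at most $C_nh$ in norm, while

$$h^{-2H}\|G(x+he_1)-G(x)\|^2=2c\int_{\varepsilon/h}^{1/h}s^{2H}(1-e^{-1/s^2})\frac{ds}s.$$

**(c)** There is $\delta=\delta(n)\in(0,1]$ such that, for $x\in\mathbb B$ and $h\le\delta\varepsilon\chi(x)$,

$$\frac14\le\frac{w(x,h)}{\|\partial_1F(x)\|^2\,h^{2-2H}}\le\frac94.\tag{6}$$

To see this, note that $\partial_1G(x)$ is orthogonal to $G(x)$ and to $\partial_1R(x)$. Thus $\|\partial_1F(x)\|\ge\chi(x)\|\partial_1G\|\ge c'\chi(x)\varepsilon^{H-1}$ with $c'>0$. Differentiating the covariances gives $\|\partial_1^2F\|\le C_n\varepsilon^{H-2}$ everywhere. For small $\delta$, the remainder in Taylor's formula in mean square is therefore at most half the linear term, which gives (6).

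### 2.4 The inverse problem for the pulse amplitudes

For $f\ge0$ continuous with compact support in $(0,\infty)$, define

$$T_{n,\varepsilon}f(v)=\frac1{\omega\Lambda}\iint_{w>0}f\Big(\frac v{w(x,h)}\Big)\,dx\,\frac{dh}h.\tag{7}$$

As Section 3.1 will show, pulses whose squared amplitudes are distributed according to $f$ contribute $T_{n,\varepsilon}f$ to the function $k$ in (2). We must therefore write $k$ exactly as a sum of such terms.

**Lemma 1.** *The function $T_{n,\varepsilon}f$ is continuous. For every admissible $g$ there is $n$ such that $|T_{n,\varepsilon}f-f|\le g$ on $(0,\infty)$ for all sufficiently small $\varepsilon$.*

*Proof.* Let $f$ be supported in $[\alpha,\alpha']$. The integrand of (7) vanishes unless

$$v/\alpha'\le w\le v/\alpha.\tag{8}$$

By (a), each set $\{w\ge t\}$ with $t>0$ has finite measure for $dx\,dh/h$. Dominated convergence gives continuity. Also $T_{n,\varepsilon}f(v)=0$ for $v>2W\alpha'$.

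We claim that, for fixed $n$ and $\varepsilon\to0$,

$$T_{n,\varepsilon}f(v)\to T_nf(v):=\frac1\omega\int_{\mathbb B}f\big(v/\chi(x)^2\big)\,dx\quad\text{uniformly in }v>0.\tag{9}$$

Fix $L>1$. We bound the measure of the set (8) outside the range $L\varepsilon\le h\le1/L$.

- If $h>2$, only one of the two points, say $y$, lies in $\mathbb B$, and $w=\|F(y)\|^2h^{-2H}$. The measure is at most $(\omega/H)\log(\alpha'/\alpha)$.
- If $x\in\mathbb B$ and $h\le\delta\varepsilon\chi(x)$, then by (6) it is at most $\omega\log(9\alpha'/\alpha)/(2-2H)$.
- If $x\in\mathbb B$ and $\delta\varepsilon\chi(x)<h<\varepsilon$, it is at most $\int_{\mathbb B}\log(1/(\delta\chi))\,dx<\infty$.
- If $x\notin\mathbb B$ and $h<\varepsilon$, then $x$ lies in a set of volume at most $Ch$. The measure is at most $C$.
- If $h\in[\varepsilon,L\varepsilon]\cup[1/L,2]$, it is at most $2\omega\log(2L^2)$.

None of these bounds depends on $v$ or $\varepsilon$. Their contribution to (7) thus tends to zero uniformly, because $\Lambda\to\infty$.

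The remaining range has logarithmic length $\Lambda-2\log L$. In it, for any $t>0$, (b) shows that $w/\chi^2\to1$ uniformly on $\{\chi\ge t\}$ as $L\to\infty$. The other points $x$ with $w>0$ have volume at most $|\{0<\chi<t\}|+C/L$. Since $f$ is bounded and uniformly continuous in $\log v$, we obtain (9) by letting $\varepsilon\to0$, then $L\to\infty$, then $t\to0$.

The same uniform continuity and dominated convergence give $T_nf\to f$ uniformly as $n\to\infty$. Both functions vanish for $v>\alpha'$. Choose $n$ with $\sup|T_nf-f|\le\frac12\inf_{(0,\alpha']}g$. This fixes $W$. By (9), $\sup|T_{n,\varepsilon}f-T_nf|\le\frac12\inf_{(0,2W\alpha']}g$ for all small $\varepsilon$. Both infima are positive because $g$ is admissible. ∎

The next lemma turns approximation into equality without using negative intensities. At each stage we aim at only half of what remains.

**Lemma 2.** *For every admissible $k$ there are countably many triples $(f_j,n_j,\varepsilon_j)$, with $f_j\ge0$ continuous and compactly supported, such that*

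$$\sum_jT_{n_j,\varepsilon_j}f_j=k,\qquad\sum_jf_j\le2k,\qquad\sum_j\frac1{\Lambda_j}\int_0^\infty e^{W_ja}f_j(a)\frac{da}a<\infty,\tag{10}$$

*where $\Lambda_j=\log(1/\varepsilon_j)$ and $W_j=W(n_j)$.*

*Proof.* Let $(\psi_i)_{i\ge1}$ be a locally finite continuous partition of unity on $(0,\infty)$ with compact supports. Put $k_0=k$. Given an admissible $k_l$, set $f_{l,i}=\psi_ik_l/2$. By Lemma 1, choose $n$ and then $\varepsilon$ so that the corresponding operator satisfies

$$|T_{l,i}f_{l,i}-f_{l,i}|\le2^{-i-2}k_l.$$

Since $W$ does not depend on $\varepsilon$, we may decrease $\varepsilon$ until the corresponding term of the last series in (10) is below $2^{-l-i}$. Define

$$k_{l+1}=k_l-\sum_iT_{l,i}f_{l,i}=\frac{k_l}2-\sum_i(T_{l,i}f_{l,i}-f_{l,i}).$$

The last series converges locally uniformly, and its absolute value is at most $k_l/4$. So $k_{l+1}$ is continuous and $k_l/4\le k_{l+1}\le3k_l/4$. In particular it is admissible, and the induction continues.

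Take $j=(l,i)$. Since $k_l\le(3/4)^lk$, the first series in (10) telescopes to $k$, and $\sum_jf_j=\frac12\sum_lk_l\le2k$. ∎

## 3. Exact results for Tsallis statistics and fractal dynamics

### 3.1 Ergodic fractal fields with prescribed statistics

**Theorem 1.** *Let $V$ be admissible, $0<H<1$ and $d,m\ge1$. There is a field $X:\mathbb R^d\to\mathbb R^m$ such that:*

1. *$X$ has stationary increments and is isotropic, $H$-self-similar and mixing;*
2. *$X$ is almost surely locally Hölder continuous of every order below $H$;*
3. *for all $x\ne y$, with $\vec Z$ standard normal in $\mathbb R^m$ and independent of $V$,*

$$X(x)-X(y)\overset{\rm law}=|x-y|^H\sqrt V\,\vec Z.\tag{11}$$

*In particular, for any $1<q<3$ and $\beta>0$, every component of every increment can be made exactly q-Gaussian with parameter $\beta|x-y|^{-2H}$.*

**Theorem 2.** *For the same $V$ and $H$ there is a field $\vec b:\mathbb R^3\to\mathbb R^3$ with properties 1 and 2, isotropy being that of a vector field, and with $\nabla\cdot\vec b=0$ in the sense of distributions. Its longitudinal increment over any distance $\ell$ has the law of $\ell^H\sqrt VZ$.*

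*Proof of both theorems.* We use plain pulses for Theorem 1 and solenoidal pulses for Theorem 2. Apply Lemma 2 to the function $k$ of (2). Let $\Pi$ be a Poisson process of points $(j,a,u,r)$, giving type, squared amplitude, centre and radius, with intensity

$$\frac{f_j(a)}{\omega\Lambda_j}\,\frac{da}a\,\frac{du\,dr}{r^{d+1}}.\tag{12}$$

Attach to each point an independent pulse $P$ with parameters $(n_j,\varepsilon_j)$, and set

$$X(x)=\sum_\Pi\sqrt a\,r^H\Big[P\Big(\frac{x-u}r\Big)-P\Big(\frac{-u}r\Big)\Big].\tag{13}$$

*Convergence and continuity.* Let $x,y$ lie in a ball $Q$ of diameter 1, and put $\ell=|x-y|$. Given $\Pi$, the series for $X(x)-X(y)$ has independent centred Gaussian terms. Let $D'$ and $D''$ be the sums of their mean squares over $r\le1$ and $r>1$ respectively.

By (5), $D''\le\ell^{2H}S$, where

$$S=\sum a\big[C_0\min\{1,(\varepsilon_jr)^{2H-2}\}+W_jr^{2H-2}\big].$$

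This sum runs over the pulses with $r>1$ that meet $Q$, whose centres lie in a set of volume at most $\omega(2r)^d$. Truncate the summand at 1 and integrate against (12), splitting the first term at $r=1/\varepsilon_j$. The result is at most

$$2^d\sum_j\int_0^\infty\Big[C_0\min(1,a)+\frac{W_ja}{(1-H)\Lambda_j}\Big]f_j(a)\frac{da}a.$$

This is finite by (2) and (10), so $S<\infty$ almost surely.

Each term of $D'/\ell^{2H}$ is at most $2W_ja\min\{1,(r/\ell)^{2H}\}$, and vanishes unless $u$ is within distance $r$ of $x$ or $y$. The $p$-th cumulant of $D'/\ell^{2H}$ is therefore at most

$$2\Big(\log\frac1\ell+\frac1{2Hp}\Big)\sum_j\frac1{\Lambda_j}\int_0^\infty(2W_ja)^pf_j(a)\frac{da}a.$$

By (10), $\mathbb E(D')^p\le C_p\ell^{2Hp}(1+\log(1/\ell))^p$ for every integer $p\ge1$.

Hence the series for $X(x)-X(y)$ converges almost surely. So does (13), by joining $0$ to $x$ in finitely many steps. The part with $r\le1$ has increments whose $2p$-th moment is at most $C'_p\ell^{2Hp}(1+\log(1/\ell))^p$. Given $\Pi$, the part with $r>1$ is Gaussian with mean square increments at most $S\ell^{2H}$. Kolmogorov's continuity criterion, applied to the first part directly and to the second conditionally, gives a version with property 2.

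*Symmetries.* The intensity (12) is invariant under translations and orthogonal maps of $u$, and under $(u,r)\mapsto(\lambda u,\lambda r)$. The pulses are isotropic in law. This gives stationary increments, isotropy and self-similarity.

*The increment law.* By isotropy it suffices to consider $X(y+\ell e_1)-X(y)$. Given $\Pi$, its first component is centred Gaussian with variance

$$\ell^{2H}\sum_\Pi a\,w_j\Big(\frac{y-u}r,\frac\ell r\Big).\tag{14}$$

The substitution $x=(y-u)/r$, $h=\ell/r$ turns $du\,dr/r^{d+1}$ into $dx\,dh/h$. By (7) and (10), the non-zero terms $v=aw_j$ of the sum form a Poisson process with intensity

$$\sum_jT_{n_j,\varepsilon_j}f_j(v)\frac{dv}v=k(v)\frac{dv}v.$$

By (2), the sum in (14) has exactly the law of $V$. For solenoidal pulses this is the assertion on longitudinal increments. For plain pulses the $m$ components are conditionally independent with the same variance, which gives (11).

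*Mixing.* Split (13) at $r=\rho$. For the part with $r\le\rho$, two families of increments whose endpoint sets are more than $2\rho$ apart involve disjoint sets of Poisson points, so they are independent. For the part with $r>\rho$, the conditional variance of an increment is the tail of an almost surely convergent series. That increment therefore tends to zero in probability as $\rho\to\infty$, and by stationarity it does so uniformly over translations. Letting first $|z|\to\infty$ and then $\rho\to\infty$ in the joint characteristic function proves mixing.

*Divergence.* The bounds on $D'$ and $D''$ show that, for fixed $y\in Q$, their integrals over $x\in Q$ are almost surely finite. Given $\Pi$, the series for $X-X(y)$ thus converges in mean square in $L^2(Q)$. With solenoidal pulses every term is divergence-free, and this passes to the limit in $L^2(Q)$. Countably many such balls cover $\mathbb R^3$. ∎

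For $q<2$ the range of positive exponents $H$ cannot be enlarged. The increments then have mean zero, so ergodicity gives $X(Ne_1)/N\to0$. This ratio has the law of $N^{H-1}X(e_1)$, which forces $H<1$.

### 3.2 Exact magnetohydrodynamic states

Every solenoidal field generates a finite-amplitude Alfvén wave [25]. In Alfvén units, with a constant mean field $\vec B_0\neq0$ and $\vec b$ from Theorem 2, put

$$\vec B=\vec B_0+\vec b(x-\vec B_0t),\qquad\vec U=-\vec b(x-\vec B_0t).\tag{15}$$

The terms quadratic in $\vec b$ cancel in $\vec U\otimes\vec U-\vec B\otimes\vec B$ and in $\vec U\times\vec B$. Using $\nabla\cdot\vec b=0$, we get in the sense of distributions

$$\partial_t\vec U+\nabla\cdot(\vec U\otimes\vec U-\vec B\otimes\vec B)=0,\qquad\partial_t\vec B=\nabla\times(\vec U\times\vec B).$$

So (15) is a continuous weak solution of incompressible ideal MHD with constant total pressure. A probe at rest samples $\vec b$ along $\vec B_0$. Its record of the field component in that direction is mixing and has exactly q-Gaussian increments at every lag, for any prescribed $q$ and $H$.

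If isotropy is dropped, all three components can be prescribed. Take independent scalar fields $X_1,X_2,X_3$ on the plane from Theorem 1, and set $\vec b=(X_1(x_2,x_3),X_2(x_3,x_1),X_3(x_1,x_2))$. This field is solenoidal. Along every line not parallel to a coordinate axis it is mixing, and each component has exactly q-Gaussian increments.

### 3.3 Rigidity of the Tsallis index

In Theorem 1 the index $q$ is the same at all scales. This is forced, even without self-similarity or ergodicity.

**Theorem 3.** *Let $Y$ be a real process with stationary increments. When its increment at lag $\tau$ is a non-degenerate q-Gaussian, write $q(\tau)\in[1,3)$ for the index.*

1. *If this holds at the lags $\tau$, $N\tau$ and $(N+1)\tau$ for an integer $N\ge1$, then $q(\tau)=\max\{q(N\tau),q((N+1)\tau)\}$.*
2. *If it holds on an open interval of lags and $Y$ is continuous in probability, then $q(\tau)$ is constant on that interval.*

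*Proof.* For $p>0$, the set $\mathcal G_p=\{\tau:\mathbb E|Y(\tau)-Y(0)|^p<\infty\}$ is an additive group, by stationarity and $|x+y|^p\le2^p(|x|^p+|y|^p)$. Thus $\tau\in\mathcal G_p$ if and only if both $N\tau$ and $(N+1)\tau$ belong to $\mathcal G_p$. With (1), this proves part 1.

For part 2 we first show that $q(\tau)$ is continuous. Let $\tau_i\to\tau$, so that the increment laws converge, and pass to a subsequence with $q(\tau_i)\to q_*\in[1,3]$. For a q-Gaussian variable $\xi$ of any width, the density of $\log|\xi|$ is at most $2/\mathrm B(\frac12,\frac\nu2)$, where $\mathrm B$ is the beta function. This bound tends to zero as $q\to3$. Since the limit law has no atom at zero, $q_*<3$. The convergence of types theorem then gives $q_*=q(\tau)$.

Suppose $q(\tau_1)<q(\tau_2)$, and choose $p$ with $\nu(\tau_2)<p<\nu(\tau_1)$. By continuity, $\mathcal G_p$ contains a neighbourhood of $\tau_1$, so it is all of $\mathbb R$. This contradicts $\tau_2\notin\mathcal G_p$. ∎

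### 3.4 Tsallis statistics without long range correlations

The fields of Theorem 1 have no outer scale. The next result shows that one can impose an outer scale, beyond which there is full independence, without disturbing the q-Gaussian at any lag.

**Theorem 4.** *Let $1<q<3$ and*

$$0<H\le H_*(q):=\min\Big\{1,\frac{q-1}{3-q}\Big\}.\tag{16}$$

*There is a stationary process $Y$ such that $(Y(s))_{s\le t}$ and $(Y(s))_{s\ge t+1}$ are independent for every $t$, and such that for every $\tau>0$*

$$Y(t+\tau)-Y(t)\overset{\rm law}=\min(\tau,1)^H\,\xi,$$

*where $\xi$ is a prescribed q-Gaussian variable.*

*Proof.* By rescaling we may take $k$ as in (3). Put $\gamma=\max(1,\nu)$, so that (16) reads $\gamma H\le1$.

We first show that $N(y)=y^\gamma M(y)^2$ is non-decreasing. It is classical [26, §13.74] that $yM^2\to2/\pi$ at infinity, and that $yM^2$ is non-decreasing for $\mu\le1/2$ and non-increasing for $\mu\ge1/2$. This settles the case $\nu\le1$.

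For $\nu>1$ we have $yM^2\ge2/\pi$. The modulus satisfies $y^2M''+yM'+(y^2-\mu^2)M=4/(\pi^2M^3)$ [27, §10.18]. Hence $\theta=-yM'/M$ obeys

$$y\theta'=\theta^2-\mu^2+y^2-\frac4{\pi^2M^4}\ge\theta^2-\mu^2.$$

If $\theta$ exceeded $\mu$ at some point, it would blow up at a finite $y$. This is impossible, since $M$ is smooth and positive. So $\theta\le\mu$ and $yN'/N=2(\mu-\theta)\ge0$.

Differentiating (3) and substituting $z=y\sqrt v$ now shows that

$$g(v):=-v^{1+\gamma/2}k'(v)=\frac2{\pi^2}\int_0^\infty\frac{z^{2+\gamma}e^{-z^2}}{N(z/\sqrt v)}\frac{dz}z$$

is positive and non-decreasing. Therefore

$$\phi_v(\tau):=\partial_\tau\,k(v\tau^{-2H})=2Hv^{-\gamma/2}\,\tau^{\gamma H-1}g(v\tau^{-2H})$$

is positive and non-increasing in $\tau$. As in Pólya's criterion [28], we use this concavity to superpose triangular functions. Define measures $\sigma_v$ on $(0,1]$ by $\sigma_v([\tau,1])=\phi_v(\tau)/2$. Since $k(\infty)=0$,

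$$2\int\min(r,\tau)\,\sigma_v(dr)=k\big(v\min(\tau,1)^{-2H}\big).\tag{17}$$

Take a Poisson process of points $(v,r,u)$ with intensity $\sigma_v(dr)\,du\,dv/v$ and independent standard normal marks $Z$. Set

$$Y(t)=\sum\sqrt v\,Z\,\mathbf 1_{[u,u+r)}(t).$$

By (17) at $\tau=1$, the values $v$ of the pulses covering a given time have intensity $k(v)\,dv/(2v)$. Their sum is finite, so the series converges almost surely. The process is stationary. No pulse is longer than 1, which gives the stated independence.

A pulse contributes to $Y(t+\tau)-Y(t)$ when it covers exactly one of the two times. The corresponding set of $u$ has length $2\min(r,\tau)$. By (17) and (2), the conditional variance of the increment has the law of $\min(\tau,1)^{2H}V$. ∎

## 4. Comparison of theory with the observations

We analyse no new data. The table lists representative central values of $q$ reported by Pavlos [5], with the quantities (1) and (16) rounded to two decimals.

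| Signal | $q$ | $\nu$ | $H_*(q)$ |
|---|---|---|---|
| Plasma sheet $E_y$ | 2.49 | 0.34 | 1 |
| Solar protons | 2.31 | 0.53 | 1 |
| Plasma sheet $B_z$ | 2.05 | 0.90 | 1 |
| Magnetic cloud $B_y$ | 2.00 | 1.00 | 1 |
| Plasma sheet $V_x$ | 1.98 | 1.04 | 0.96 |
| Solar flare index | 1.90 | 1.22 | 0.82 |
| Sunspot index | 1.53 | 2.77 | 0.36 |
| Cosmic ray carbon | 1.44 | 3.55 | 0.28 |
| Star BCR-681 | 1.36 | 4.56 | 0.22 |

### 4.1 The index q and the fractal exponent

By Theorem 1, each of these q-Gaussians is the exact limiting histogram of a single self-similar record, at the sampling lag and, after rescaling, at every other lag. Each is compatible with every $H\in(0,1)$, including the Kolmogorov value $1/3$ and the Iroshnikov–Kraichnan value $1/4$. The exponent $H$ must therefore be measured separately. In particular, the relation $H=1/\nu$ of a Lévy flight does not follow from q-statistics, self-similarity and ergodicity.

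### 4.2 The index q and the range of correlations

By Theorem 4, each value also occurs at all lags in a signal with a strictly finite correlation time. For $q\ge3/2$, which covers all but the last two rows, that signal can have Kolmogorov scaling below its outer scale. Thus $q>1$ alone does not establish long range correlations, even when it is verified at every lag.

### 4.3 The dependence of q on scale

Fitted indices in the solar wind generally decrease with the lag [2, 3]. By Theorem 3, such a family cannot be the exact family of increment laws of a stochastically continuous signal with stationary increments. A drift of $q$ beyond statistical error therefore indicates non-stationarity or a departure from the q-Gaussian form, which may lie in the unsampled tails.

## 5. Summary and Discussion

We have shown that exact Tsallis statistics, exact self-similarity, stationary increments and mixing can coexist in a continuous field, for all $1<q<3$ and $0<H<1$ and in any dimension. This replaces the matching of tails in [5] by an equality of full distributions at all separations. For admissible laws it strengthens the second-order stationarity of [9] to strict stationarity, with no moment assumption. It also shows that the cut-off used in [12] is not needed to reconcile ergodicity with exact increment laws.

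The results establish existence. They do not show that plasma dynamics selects these fields or a particular value of $q$. The fields of Theorems 1 and 2 are self-similar, so they do not model the anomalous scaling treated in [13, 14]. In the isotropic solenoidal field only the longitudinal increments are prescribed. We have not classified the exponents $H\ge1$ for $q\ge2$, and we do not claim that (16) is necessary.

## References

[1] C. Tsallis, J. Stat. Phys. 52 (1988) 479.

[2] L. F. Burlaga, A. F. Viñas, Geophys. Res. Lett. 31 (2004) L16807.

[3] M. P. Leubner, Z. Vörös, Astrophys. J. 618 (2005) 547.

[4] G. Livadiotis, D. J. McComas, arXiv:2612.00033 (2026).

[5] G. P. Pavlos, *Understanding the multi-scale and multi-fractal dynamics of space plasmas through Tsallis non-extensive statistical theory*, arXiv preprint (March 2012).

[6] G. Samorodnitsky, M. S. Taqqu, *Stable Non-Gaussian Random Processes*, Chapman & Hall, 1994.

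[7] K. Sato, Probab. Theory Related Fields 89 (1991) 285.

[8] L. Borland, Phys. Rev. E 57 (1998) 6634.

[9] O. E. Barndorff-Nielsen, V. Pérez-Abreu, Stochastic Process. Appl. 84 (1999) 357.

[10] C. C. Heyde, N. N. Leonenko, Adv. Appl. Probab. 37 (2005) 342.

[11] R. Finlay, E. Seneta, D. Wang, J. Appl. Probab. 49 (2012) 441.

[12] A. L. Stella, F. Baldovin, arXiv:0909.0906 (2009).

[13] J. Friedrich, J. Peinke, A. Pumir, R. Grauer, arXiv:2105.03223 (2021).

[14] J. Lübke, J. Friedrich, R. Grauer, arXiv:2208.01486 (2022).

[15] G. L. O'Brien, W. Vervaat, Z. Wahrsch. Verw. Gebiete 64 (1983) 129.

[16] D. Grahovac, arXiv:2003.09159 (2020).

[17] G. L. O'Brien, W. Vervaat, Ann. Probab. 13 (1985) 28.

[18] S. Takenaka, Nagoya Math. J. 123 (1991) 1.

[19] R. Cioczek-Georges, B. B. Mandelbrot, Stochastic Process. Appl. 60 (1995) 1.

[20] J. F. C. Kingman, *Poisson Processes*, Oxford University Press, 1993.

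[21] C. Beck, E. G. D. Cohen, Physica A 322 (2003) 267.

[22] L. Bondesson, *Generalized Gamma Convolutions and Related Classes of Distributions and Densities*, Springer, 1992.

[23] E. Grosswald, Z. Wahrsch. Verw. Gebiete 36 (1976) 103.

[24] M. E. H. Ismail, Ann. Probab. 5 (1977) 582.

[25] W. M. Elsasser, Phys. Rev. 79 (1950) 183.

[26] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge University Press, 1944.

[27] F. W. J. Olver et al. (eds.), *NIST Handbook of Mathematical Functions*, Cambridge University Press, 2010.

[28] G. Pólya, *Remarks on characteristic functions*, Proc. First Berkeley Symposium (1949) 115.
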